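\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Seq}{\mathbb{N}^{<\mathbb{N}}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}
\title[The definable content of the homotopy bracket]{The definable content of the homotopy bracket:\\ Polish covers, $T$-spaces, and maps to spheres}
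\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a locally compact Polish space and $P$ a polyhedron. Bergfalk, Lupini, and Panagiotopoulos proved that $[X,P]$ is definably isomorphic to a group with a Polish cover when $P$ is an Eilenberg--MacLane space, and that the homotopy relation on $\Map(X,P)$ is Borel and idealistic when $P$ is an $H$-group. We strengthen both theorems.

We show that $[X,P]$ has a Polish cover for every $H$-group $P$, and an abelian one if $P$ is homotopy commutative. For arbitrary $P$ we show that homotopy is classwise Borel isomorphic to an orbit equivalence relation of a pro-countable group. We then characterize the compact connected $P$ for which homotopy is Borel for all $X$: they are those whose free loop fibration is fiber homotopy trivial. If instead $X$ ranges over finite-dimensional polyhedra and $P$ is simply connected of finite type, the exact condition is that $P$ be a rational $H$-space. In both settings, when the condition fails, homotopy is a complete analytic set for some $X$. In particular, homotopy of maps to $S^n$ $(n\geq 1)$ is always Borel if and only if $n\in\{1,3,7\}$, and there is a $3$-dimensional polyhedron on which homotopy of maps to $S^2$ is not Borel.
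\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An invariant of algebraic topology acquires \emph{definable content} when its values are presented as quotients of Polish spaces, and maps between these values are required to lift to Borel functions. Bergfalk, Lupini, and Panagiotopoulos developed this point of view for \v{C}ech cohomology in \cite{BLP}. Their work rests on two theorems about the set $[X,P]$ of homotopy classes of maps from a locally compact Polish space $X$ to a polyhedron $P$.
\begin{enumerate}
\item[(A)] For $G$ countable and abelian, $[X,K(G,n)]$ is definably isomorphic to a group with a Polish cover, namely to the definable \v{C}ech cohomology group of $X$ \cite[Theorem 1.1]{BLP}.
\item[(B)] If $P$ is an $H$-group, then homotopy is a Borel and idealistic equivalence relation on $\Map(X,P)$ \cite[Theorem 1.2]{BLP}.
\end{enumerate}
The present paper asks how far these conclusions extend. We find that Polish covers exist for all $H$-groups, and that the Borelness of homotopy is governed by the free loop fibration of $P$.

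Two later works are closest to ours. Meadows \cite{Meadows} extended (A) to $(n-1)$-connected targets, for finite-dimensional $X$ whose higher obstruction groups vanish. Caputi and Lupini \cite{CL} showed that homotopy of maps to $S^2$ from higher order solenoid complements can have arbitrarily high Borel complexity. In both works the homotopy classes are identified with the elements of a cohomology group, so the relations considered are Borel. We know of no earlier example of a non-Borel homotopy relation with a polyhedral target.

We now describe the results in more detail.

\subsection{Polish covers}
A \emph{group with a Polish cover} is a quotient $F/N$ of a Polish group by a Polishable normal subgroup. For a general $H$-group $P$, the group $[X,P]$ is placed in \cite{BLP} only in the larger category of \emph{definable groups}. Our first theorem shows that the smaller category suffices.

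\begin{theorem}\label{T:cover}
Let $(X,A)$ be a locally compact pair and let $P$ be a polyhedral $H$-group. Then $[(X,A),(P,*)]$ is definably isomorphic to a group with a Polish cover $F/N$ in which $F$ is pro-countable and $N$ is non-archimedean. If $P$ is homotopy commutative, then $F$ may be taken to be a countable product of countable abelian groups.
\end{theorem}

Groups with a Polish cover form an exact homological category \cite{LupiniExact}, and those with an abelian cover form an abelian category \cite{LupiniHeart}. By Theorem \ref{T:cover}, every representable cohomology theory with countable coefficient groups takes values in the latter (Corollary \ref{C:spectra}). This gives a strong form of the lift asked for in the cohomological part of \cite[Question 9.5]{BLP}.

\subsection{The homotopy relation for general targets}
The idealistic half of (B) holds for all polyhedra \cite[Theorem 4.15]{BLP}. It can be sharpened as follows.

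\begin{theorem}\label{T:orbit}
For every locally compact Polish space $X$ and polyhedron $P$, homotopy on $\Map(X,P)$ is classwise Borel isomorphic to the orbit equivalence relation of a continuous action of a countable product of countable groups on a Polish space.
\end{theorem}

Orbit equivalence relations are idealistic, while an idealistic relation need not be classwise Borel isomorphic to an orbit equivalence relation \cite{KLS}. Theorem \ref{T:orbit} is a definable form of Bousfield and Kan's description of the limit of a tower of fibrations \cite[Chapter IX]{BK}. We use it to study the Borel half of (B).

Write $\Lambda P=\Map(S^1,P)$. Evaluation at the basepoint of $S^1$ is a fibration $\Lambda P\to P$ with fiber $\Omega P$.

\begin{definition}\label{D:T}
A pointed polyhedron $P$ is a \emph{$T$-space} if $\Lambda P\to P$ is fiber homotopy equivalent to the projection $\Omega P\times P\to P$. It is a \emph{weak $T$-space} if every map from a compact polyhedron $A$ to $\Omega P$ is homotopic to the restriction to $A\times\{*\}$ of a map $A\times P\to\Lambda P$ over $P$.
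\end{definition}

The first notion is due to Aguad\'e \cite{Aguade}. All $H$-groups and all connected $H$-spaces are $T$-spaces. This includes $S^7$, which has no homotopy associative multiplication \cite{James}. The following is our main theorem. In it and throughout, \emph{complete analytic} refers to a relation regarded as a set of pairs; such a set is not Borel.

\begin{theorem}\label{T:main}
Let $P$ be a connected polyhedron.
\begin{enumerate}
\item If $P$ is a $T$-space, then homotopy on $\Map(X,P)$ is Borel for every locally compact Polish $X$.
\item If $P$ is not a weak $T$-space, then homotopy on $\Map(X,P)$ is complete analytic for some locally compact Polish $X$. If $P$ is finite-dimensional, then $X$ may be taken finite-dimensional.
\item If $P$ is compact and a weak $T$-space, then it is a $T$-space.
\end{enumerate}
Hence for compact $P$, homotopy on $\Map(X,P)$ is Borel for every locally compact Polish $X$ if and only if $P$ is a $T$-space.
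\end{theorem}

Part (1) does not need connectedness, so together with Theorem \ref{T:orbit} it contains (B). For noncompact $P$ we do not close the gap between (1) and (2) in general.

\subsection{Polyhedral domains}
The spaces $X$ built for Theorem \ref{T:main}(2) are not locally connected. Restricting to polyhedral domains changes the dividing line, but non-Borel relations remain.

\begin{theorem}\label{T:poly}
Let $P$ be a simply connected polyhedron with finitely generated homotopy groups.
\begin{enumerate}
\item If $P$ is a rational $H$-space, then homotopy on $\Map(X,P)$ is Borel for every finite-dimensional polyhedron $X$.
\item Otherwise, homotopy on $\Map(X,P)$ is complete analytic for some finite-dimensional polyhedron $X$.
\end{enumerate}
\end{theorem}

Passing to an open regular neighborhood, one may take $X$ in (2) to be an open subset of a Euclidean space.

\subsection{Maps to spheres}
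For spheres we also find the exact dimension at which Borelness fails.

\begin{theorem}\label{T:spheres}
Let $n\geq 1$ and $d\geq 0$ be integers.
\begin{enumerate}
\item Homotopy on $\Map(X,S^n)$ is Borel for all locally compact Polish $X$ of dimension at most $d$ if and only if $n\in\{1,3,7\}$ or $d\leq 2n-2$.
\item Homotopy on $\Map(X,S^n)$ is Borel for all polyhedra $X$ of dimension at most $d$ if and only if $n$ is odd or $d\leq 2n-2$.
\end{enumerate}
In all remaining cases the relation is complete analytic for some such $X$.
\end{theorem}

The Borsuk--Eilenberg problem of classifying maps from a solenoid complement to $S^2$ is essentially hyperfinite \cite[Theorem 1.4]{BLP}. By Theorem \ref{T:spheres}, the same problem for a suitable $3$-dimensional polyhedron is not Borel reducible to any Borel equivalence relation. In particular it is not classifiable by (co)homological invariants in the sense of \cite[Section 1.4]{BLP}. The mechanism is visible in Pontryagin's classification \cite{Pontryagin}, in which the maps of a $3$-complex to $S^2$ with primary invariant $u\in\rH^2(X)$ are classified by $\rH^3(X)/(2u\smile\rH^1(X))$. The subgroup being factored out varies with $u$, and this variation can encode ill-foundedness.

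\subsection{Remaining preliminaries}
Our terminology is that of \cite{BLP}. A \emph{polyhedron} is the realization of a countable, locally finite simplicial complex, and a \emph{locally compact pair} is a locally compact Polish space with a closed subspace. Mapping spaces carry the compact-open topology, and dimension means covering dimension. A function between quotients of Polish spaces is \emph{definable} if it lifts to a Borel function. A \emph{classwise Borel isomorphism} is a definable bijection with a definable inverse. We write $I=[0,1]$ and compose paths from left to right.

A \emph{cofiltration} of $X$ is a sequence of compact sets $X_n\subseteq\mathrm{int}(X_{n+1})$ with union $X$; we take $X_0=\varnothing$. A function on $X$ or $X\times I$ is continuous as soon as it is continuous on each $X_n$ or $X_n\times I$. We use the following standard facts, in which $P$ is a polyhedron.
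\begin{enumerate}
\item[(F1)] Every locally compact pair has the homotopy extension property for maps to $P$ \cite[Theorem 4.1]{BLP}. Hence restriction to a closed subspace is a Serre fibration of mapping spaces, and likewise for maps of pairs into $(P,*)$.
\item[(F2)] If $(Z,C)$ is a compact pair, then the homotopy classes of maps $(Z,C)\to(P,*)$ are open, and so countable in number \cite[Lemma 4.4]{BLP}. The space $\Map(Z,P)$ is a separable ANR \cite{Hu}. In particular it is locally path-connected and semilocally simply connected, with countable fundamental groups.
\item[(F3)] A CW complex with countably many components and countable homotopy groups is homotopy equivalent to a polyhedron, and so are the loop spaces of a polyhedron \cite{Milnor}. A countable CW complex of dimension $d$ is homotopy equivalent to a polyhedron of dimension at most $d$ \cite{Whitehead}.
\end{enumerate}

Section \ref{S:cover} proves Theorem \ref{T:cover} and is independent of the rest. Section \ref{S:orbit} proves Theorem \ref{T:orbit} and part (1) of Theorem \ref{T:main}; parts (2) and (3) occupy Sections \ref{S:nonBorel} and \ref{S:compact}. Sections \ref{S:poly} and \ref{S:spheres} treat polyhedral domains and spheres.

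\section{Maps to $H$-groups: Polish covers}\label{S:cover}

In \cite{BLP}, the Polish cover of $[X,K(G,n)]$ is a group of \v{C}ech cocycles. A general $H$-group comes with no cochain complex, and its multiplication need satisfy no higher coherence conditions. We build a cover instead by expanding each map as an infinite product of maps which are trivial on larger and larger compact sets.

Fix a locally compact pair $(X,A)$, a cofiltration $(X_k)$ of $X$, and a polyhedral $H$-group $P$. By (F1) we may assume that $*$ is a strict two-sided unit for the multiplication $P\times P\to P$. Put
\[M^k=\Map((X,A\cup X_k),(P,*)),\qquad G_k=\pi_0(M^k),\qquad G=G_0=[(X,A),(P,*)].\]
The $G_k$ are groups under pointwise multiplication, and the inclusions $M^{k+1}\subseteq M^k$ induce homomorphisms $\iota\colon G_{k+1}\to G_k$. We write $\bar g$ for the image in $G$ of $g\in G_k$.

\subsection{The relative groups}

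\begin{lemma}\label{L:relative}
\begin{enumerate}
\item The subgroup $\iota(G_{k+1})$ has countable index in $G_k$, and $G_k\to G$ has countable kernel.
\item There are right actions $(g,h)\mapsto g^h$ of $G$ on the groups $G_k$ by automorphisms such that $\iota$ is equivariant and
\begin{equation}\label{E:peiffer}
g^{\bar h}=h^{-1}gh\quad\text{for all }g,h\in G_k.
\end{equation}
If $P$ is homotopy commutative, these actions may be taken to be trivial.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (F1), $\iota(G_{k+1})$ is the kernel of the restriction homomorphism from $G_k$ to the group $[(X_{k+1},X_{k+1}\cap(A\cup X_k)),(P,*)]$, which is countable by (F2). Also by (F1), the kernel of $G_k\to G$ is an image of $\pi_1(\Map((X_k,A\cap X_k),(P,*)),*)$. This is again a set of homotopy classes of maps on a compact pair, so it is countable.

(2) The map $(b,a)\mapsto (a^{-1}b)a$ is nullhomotopic, as a pointed map, on $\{*\}\times P$. By (F1) it is pointed homotopic to a map $c\colon P\times P\to P$ with $c(*,a)=*$ for all $a$. If $P$ is homotopy commutative, take $c(b,a)=b$. For $f\in M^k$ and $f'\in M^0$ define $[f]^{[f']}=[c\circ(f,f')]\in G_k$. This is well defined, commutes with $\iota$, and satisfies \eqref{E:peiffer}. To see that it is an action by automorphisms we need homotopies
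\[c(b,*)\simeq b,\qquad c(c(b,a),a')\simeq c(b,aa'),\qquad c(bb',a)\simeq c(b,a)\,c(b',a)\]
which are constantly $*$ on the sets $\{b=*\}$, $\{b=*\}$, and $\{b=b'=*\}$, respectively.

Pointed homotopies exist, because pointed homotopy classes of maps into $P$ form a group. In each case the set $C$ in question is a retract of the domain $Z$ and contains its basepoint. So the restriction fibration $\Map((Z,*),(P,*))\to\Map((C,*),(P,*))$ has a section, and the homomorphism $[(Z,C),(P,*)]\to[(Z,*),(P,*)]$ has trivial kernel. The relative homotopies therefore exist too.
\end{proof}

\begin{lemma}\label{L:thread}
For every $x\in\prod_kG_k$ there is a unique sequence $(\sigma_k(x))_k\in\prod_kG_k$ such that
\begin{equation}\label{E:thread}
\sigma_k(x)=x_k\cdot\iota(\sigma_{k+1}(x))\quad\text{for all }k.
\end{equation}
If the $G_k$ are given the discrete topology, then $\sigma_0$ lifts to a continuous map $\prod_kG_k\to M^0$.
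\end{lemma}

\begin{proof}
Choose a representative $s_k(g)\in M^k$ for each $g\in G_k$. Define $t_k(x)\in M^k$ by requiring that, for $n\geq k$,
\[t_k(x)=s_k(x_k)\cdot\big(s_{k+1}(x_{k+1})\cdot(\cdots s_n(x_n))\big)\quad\text{on }X_n.\]
These requirements are consistent, since $s_j(x_j)$ is constantly $*$ on $X_n$ for $j\geq n$ and $*$ is a strict unit. We have $t_k(x)=s_k(x_k)\cdot t_{k+1}(x)$, so the classes $\sigma_k(x)=[t_k(x)]$ satisfy \eqref{E:thread}. The restriction of $t_0(x)$ to $X_n$ depends on only finitely many coordinates of $x$, so $t_0$ is continuous.

If $(g_k)$ and $(g'_k)$ both satisfy \eqref{E:thread}, then $d_k=g_k^{-1}g'_k$ satisfies $d_k=\iota(d_{k+1})$. Choose representatives $f_k\in M^k$ of $d_k$ and homotopies in $M^k$ from $f_k$ to $f_{k+1}$. Fix $j$. Run the homotopies with $k\geq j$ on consecutive intervals whose union is $[0,1)$, and use the constant map at time $1$. On each $X_n$ all but finitely many of these homotopies are constantly $*$, so the result is continuous. It is a nullhomotopy of $f_j$ in $M^j$, whence $d_j=1$.
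\end{proof}

\subsection{Construction of the cover}

\begin{proof}[Proof of Theorem \ref{T:cover}]
We choose countable subgroups $C_k\leq G_k$ recursively. Let $D_k\leq G$ be the countable group generated by the images of the $C_j$ with $j<k$. By Lemma \ref{L:relative} there is a countable $D_k$-invariant subgroup $C_k$ with $G_k=C_k\cdot\iota(G_{k+1})$.

Next define groups $F_k$ and homomorphisms $\rho_k\colon F_k\to D_k$. Let $F_0$ be trivial, and let $F_{k+1}=F_k\ltimes C_k$, with
\[(u,a)(v,b)=(uv,\,a^{\rho_k(v)}b)\quad\text{and}\quad\rho_{k+1}(u,a)=\rho_k(u)\,\bar a.\]
The map $\rho_{k+1}$ is a homomorphism, because the image of $a^{h}$ in $G$ is $h^{-1}\bar ah$. Let $F=\lim F_k$. This is a pro-countable Polish group with underlying space $\prod_kC_k$. Writing $\rho_k(y)=\bar y_0\cdots\bar y_{k-1}$ for $y\in F$, its multiplication is $(xy)_k=x_k^{\rho_k(y)}y_k$. If $P$ is homotopy commutative, then $F$ is the direct product of the abelian groups $C_k$.

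We claim that for $x,y\in F$,
\begin{equation}\label{E:cocycle}
\sigma_k(xy)=\sigma_k(x)^{\rho_k(y)}\,\sigma_k(y).
\end{equation}
Call the right-hand side $w_k$, and put $\rho=\rho_k(y)$, $g=\iota\sigma_{k+1}(x)$, and $h=\iota\sigma_{k+1}(y)$. By \eqref{E:peiffer},
\[(xy)_k\cdot\iota(w_{k+1})=x_k^{\rho}\,y_k\;g^{\rho\bar y_k}\,h=x_k^{\rho}\,g^{\rho}\,y_k\,h=(x_kg)^{\rho}(y_kh)=w_k.\]
So \eqref{E:cocycle} follows from the uniqueness in Lemma \ref{L:thread}.

In particular $\sigma_0\colon F\to G$ is a homomorphism. It is surjective: given $g_0\in G$, recursively write $g_k=x_k\iota(g_{k+1})$ with $x_k\in C_k$; then $\sigma_0(x)=g_0$ by uniqueness. Let $N$ be its kernel.

We show that $N$ is Polishable. By Lemma \ref{L:relative}(1), the set $E_k=\{g\in G_k:\bar g\in D_k\}$ is countable; give it the discrete topology. Iterating \eqref{E:thread} gives $\sigma_0(x)=\rho_k(x)\,\overline{\sigma_k(x)}$, so $\sigma_k(x)\in E_k$ for $x\in N$. By Lemma \ref{L:thread}, the map $x\mapsto(x,(\sigma_k(x))_k)$ is then a bijection from $N$ onto the closed set
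\[\Big\{(x,g)\in F\times\prod_kE_k: g_0=1\text{ and }g_k=x_k\iota(g_{k+1})\text{ for all }k\Big\}.\]
Transfer the Polish topology of this set to $N$. By \eqref{E:cocycle}, each coordinate of a product depends on finitely many coordinates of the factors. Taking $y=x^{-1}$ in \eqref{E:cocycle} gives the same for inverses. So $N$ is a Polish group, and its inclusion in $F$ is continuous. The sets $\{x\in N:x_0=\dots=x_{k-1}=1,\ \sigma_k(x)=1\}$ are open subgroups forming a basis at the identity, so $N$ is non-archimedean.

Finally, the isomorphism $F/N\to G$ has a continuous lift by Lemma \ref{L:thread}. Both sides are quotients by Borel idealistic equivalence relations \cite[Example 3.2 and Theorem 7.13]{BLP}. A definable bijection between such quotients has a definable inverse, by the theorem of Kechris and Macdonald recorded in \cite[Section 3.2]{BLP}.
\end{proof}

\begin{corollary}\label{C:spectra}
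Let $(P_q)_{q\in\Z}$ be an $\Omega$-spectrum with countable homotopy groups. The functors $h^q(X,A)=[(X,A),(P_q,*)]$ on locally compact pairs, together with their connecting homomorphisms, lift to the category of groups with an abelian Polish cover. This applies to representable real and complex $K$-theory, to cobordism, and to stable cohomotopy.
\end{corollary}

\begin{proof}
By (F3) we may take each $P_q\simeq\Omega^2P_{q+2}$ to be a homotopy commutative polyhedral $H$-group, so Theorem \ref{T:cover} applies. Maps of pairs induce continuous maps of mapping spaces, and hence definable homomorphisms. The connecting homomorphism regards $f\colon A\to P_q\simeq\Omega P_{q+1}$ as a homotopy $A\times I\to P_{q+1}$, extends it to a homotopy on $X$ starting at the constant map, and evaluates at time $1$. The extension can be chosen as a Borel function of $f$ by \cite[Theorem 6.4]{BLP}.
\end{proof}

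\section{Homotopy is an orbit equivalence relation}\label{S:orbit}

In this section $P$ is an arbitrary polyhedron. We code maps $X\to P$ by sequences of discrete data, and deduce that homotopy is Borel whenever a certain family of countable ordinals is bounded. For $T$-spaces this family has a single member.

Fix a cofiltration $(X_n)$ of $X$. Let $M_n=\Map(X_n,P)$, let $\Pi_n$ be the fundamental groupoid of $M_n$, and let $r$ denote the restrictions $M_{n+1}\to M_n$ and $\Pi_{n+1}\to\Pi_n$. For $f\colon X\to P$ write $f_n=f|_{X_n}$.

\subsection{Codes for maps}
Choose a set $R_n\subseteq M_n$ containing one point of each path component. Let $Z$ be the set of sequences $z=(u_n,\gamma_n)_n$ with $u_n\in R_n$ and $\gamma_n\in\Pi_n(u_n,ru_{n+1})$. By (F2), $Z$ is a closed subset of a product of countable discrete sets. The group
\[\Gamma=\prod_n\bigoplus_{u\in R_n}\pi_1(M_n,u)\]
acts continuously on $Z$ by
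\[g\cdot(u_n,\gamma_n)_n=\big(u_n,\ g_n(u_n)\,\gamma_n\,r(g_{n+1}(u_{n+1}))^{-1}\big)_n.\]
Call $z$ a \emph{code} for $f$ if there are $p_n\in\Pi_n(u_n,f_n)$ with $\gamma_n=p_n\,r(p_{n+1})^{-1}$ for all $n$. The $u_n$ are determined by $f$, and each $p_n$ can be varied exactly by left multiplication by $\pi_1(M_n,u_n)$. So the codes for $f$ form one $\Gamma$-orbit.

\begin{lemma}\label{L:codes}
\begin{enumerate}
\item Two maps are homotopic if and only if they have a common code.
\item There is a Borel function assigning to each map a code for it.
\item There is a continuous function assigning to each $z\in Z$ a map with code $z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $h$ is a homotopy from $f$ to $f'$, replacing $p_n$ by $p_n[h|_{X_n\times I}]$ shows that each code for $f$ is a code for $f'$. Conversely, suppose that $(p_n)$ and $(p'_n)$ witness that $z$ is a code for $f$ and for $f'$. The classes $\tau_n=p_n^{-1}p'_n\in\Pi_n(f_n,f'_n)$ satisfy $r\tau_{n+1}=\tau_n$. Given a representative $h_n$ of $\tau_n$, apply (F1) to the pair $(X_{n+1}\times I,\,X_n\times I\cup X_{n+1}\times\partial I)$ to obtain a representative $h_{n+1}$ of $\tau_{n+1}$ extending $h_n$. The union of the $h_n$ is a homotopy from $f$ to $f'$.

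(2) By (F2), $M_n$ is covered by countably many path-connected open sets $V_{n,i}$ all of whose loops are nullhomotopic in $M_n$. For each $i$ fix a path from a point of $R_n$ to a point of $V_{n,i}$. For $w\in V_{n,i}$, continue this path inside $V_{n,i}$ to $w$. The resulting class $p_{n,i}(w)$ does not depend on the continuation. On the open set $r^{-1}(V_{n,i})\cap V_{n+1,j}$, the function
\[w\mapsto p_{n,i}(rw)\,r(p_{n+1,j}(w))^{-1}\]
is constant on path components, hence locally constant. So setting $p_n=p_{n,i}(f_n)$, for the least $i$ with $f_n\in V_{n,i}$, yields a code which is a Borel function of $f$.

(3) We choose $f_n\in M_n$ and $p_n\in\Pi_n(u_n,f_n)$ recursively, starting from the one-point space $M_0$. The class $\gamma_n^{-1}p_n$ runs from $ru_{n+1}$ to $f_n$. By (F1), a representative lifts to a path in $M_{n+1}$ starting at $u_{n+1}$. Let $p_{n+1}$ be its class and $f_{n+1}$ its endpoint. Then $f=\bigcup_nf_n$ has code $z$. The choice of $f_{n+1}$ and $p_{n+1}$ can be made to depend only on $(u_0,\gamma_0,\dots,\gamma_n,u_{n+1})$, and then $z\mapsto f$ is continuous.
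\end{proof}

Theorem \ref{T:orbit} is immediate from Lemma \ref{L:codes}.

\subsection{Lengths of towers}
Let $\mathbf S=(S_n)$ be a tower of countable sets with bonding maps $t\colon S_{n+1}\to S_n$. Define a decreasing sequence of subtowers by
\[S_n^0=S_n,\qquad S_n^{\beta+1}=t(S_{n+1}^\beta),\qquad S_n^\lambda=\bigcap_{\beta<\lambda}S_n^\beta\quad(\lambda\text{ a limit}).\]
The \emph{length} $\ell(\mathbf S)$ is the least $\beta$ with $\mathbf S^{\beta+1}=\mathbf S^\beta$. It is a countable ordinal, and $\mathbf S^\infty=\mathbf S^{\ell(\mathbf S)}$ is the largest subtower with surjective bonding maps. For a tower of groups, the $S_n^\beta$ are subgroups, and the length depends only on the underlying tower of sets.

For $f\colon X\to P$ let $\mathbf G(f)$ be the tower of groups $\pi_1(M_n,f_n)$. The proof of the following criterion uses the comparison of coset trees with group trees introduced by Solecki \cite{Solecki}.

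\begin{proposition}\label{P:criterion}
If there is a countable ordinal $\lambda$ with $\ell(\mathbf G(f))\leq\lambda$ for all $f\colon X\to P$, then homotopy on $\Map(X,P)$ is Borel.
\end{proposition}

\begin{proof}
By Lemma \ref{L:codes} it suffices to show that the orbit relation on $Z$ is Borel. It is contained in the closed set $\Delta$ of pairs $z=(u_n,\gamma_n)$, $z'=(u_n,\gamma'_n)$ having the same $u_n$. For such a pair, define two towers $\mathbf G$ and $\mathbf C$, both with $n$th term $\pi_1(M_n,u_n)$, by the bonding maps
\[t_{\mathbf G}(g)=\gamma_n\,r(g)\,\gamma_n^{-1}\quad\text{and}\quad t_{\mathbf C}(g)=\gamma'_n\,r(g)\,\gamma_n^{-1}.\]
By definition of the action, $z$ and $z'$ lie in one orbit if and only if $\lim\mathbf C\neq\varnothing$. By Lemma \ref{L:codes}(3), $z$ is a code for some $f$. Conjugation by the $p_n$ is then an isomorphism $\mathbf G\cong\mathbf G(f)$, so $\ell(\mathbf G)\leq\lambda$.

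We have $t_{\mathbf C}(gh)=t_{\mathbf C}(g)\,t_{\mathbf G}(h)$. By induction on $\beta$, each $C_n^\beta$ is therefore empty or a left coset of $G_n^\beta$. Suppose that every $C_n^\lambda$ is nonempty. Then $C_n^{\lambda+1}$ is a coset of $G_n^{\lambda+1}=G_n^\lambda$ contained in $C_n^\lambda$, so it equals $C_n^\lambda$. Thus $\mathbf C^\lambda$ has surjective bonding maps, and $\lim\mathbf C\neq\varnothing$. Conversely, an element of $\lim\mathbf C$ lies in every $\mathbf C^\beta$. Hence
\[z'\in\Gamma\cdot z\iff C_n^\lambda\neq\varnothing\text{ for all }n.\]

For fixed $n$, $u\in R_n$, and $g\in\pi_1(M_n,u)$, the set of pairs in $\Delta$ with $u_n=u$ and $g\in C_n^\beta$ is Borel for every countable $\beta$. This follows by induction: successor steps are countable unions of earlier sets intersected with clopen sets, and limit steps are countable intersections. So the displayed condition is Borel.
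\end{proof}

\subsection{Maps to $T$-spaces}
We recall Dold's theorem \cite{Dold}. A fiber-preserving map between Hurewicz fibrations over a polyhedron is a fiber homotopy equivalence, provided that it is a homotopy equivalence on one fiber over each component. If $P$ is an $H$-group or a connected $H$-space, with strict unit, this applies to the map $(\omega,p)\mapsto(t\mapsto p\cdot\omega(t))$. So such a $P$ is a $T$-space.

The next proposition contains Theorem \ref{T:main}(1).

\begin{proposition}\label{P:T}
If $P$ is a $T$-space, then $\ell(\mathbf G(f))$ is independent of $f$. Hence homotopy on $\Map(X,P)$ is Borel.
\end{proposition}

\begin{proof}
An element of $\pi_1(M_n,f_n)$ is a vertical homotopy class of lifts of $f_n$ to $\Lambda P$. A fiber homotopy equivalence $\Omega P\times P\to\Lambda P$ therefore induces bijections $[X_n,\Omega P]\to\pi_1(M_n,f_n)$ which commute with restriction. So $\mathbf G(f)$ is isomorphic, as a tower of sets, to $([X_n,\Omega P])_n$. Apply Proposition \ref{P:criterion}.
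\end{proof}

\section{Homotopy need not be Borel}\label{S:nonBorel}

If $P$ is not a weak $T$-space, then some map into $P$ has fewer self-homotopies at the basepoint than a constant map has. We place a copy of its domain at each node of a tree. At each node we can then impose or omit a constraint on homotopies, by using either this map or the constant one.

\subsection{A complete analytic set}
Call $L\subseteq\Seq$ \emph{large} if there is a set $U\subseteq L$ such that
\begin{equation}\label{E:U}
\varnothing\in U,\quad\text{and for each }s\in U\text{ we have }s\cat k\in U\text{ for all but finitely many }k.
\end{equation}
After discarding the sequences that have an initial segment outside $U$, we may assume that $U$ is a tree. The sets satisfying \eqref{E:U} are the open neighborhoods of the root in the Arhangel'ski\u{\i}--Franklin space \cite{AF}. The following lemma is of a familiar kind, and we include its short proof.

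\begin{lemma}\label{L:large}
The large sets form a complete analytic subset of $2^{\Seq}$.
\end{lemma}

\begin{proof}
Largeness is plainly analytic. For a tree $R$ on $\N$, let $L(R)$ be the set of $s$ for which some $t\in R$ of the same length satisfies $t\leq s$ coordinatewise. The map $R\mapsto L(R)$ is continuous. If $b$ is a branch of $R$, then the sequences dominating the corresponding initial segment of $b$ witness that $L(R)$ is large. If $L(R)$ is large, then it contains all initial segments of some $y\in\N^\N$. The elements of $R$ dominated by $y$ then form an infinite, finitely branching tree, which has a branch by K\"onig's lemma. The ill-founded trees form a complete analytic set \cite[27.1]{Kechris}, so we are done.
\end{proof}

\subsection{A tree of combs}
Let $P$ be a pointed polyhedron and $A$ a compact polyhedron. Put
\[\cH(A)=\pi_1(\Map(A,P),*)=[A,\Omega P].\]
For a pointed polyhedron $(K,k_0)$ and a pointed map $\varphi\colon K\to P$, let $\cH_\varphi(A)\leq\cH(A)$ be the image of the homomorphism
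\[\pi_1(\Map(A\times K,P),\varphi\circ\pr_K)\to\cH(A)\]
given by restriction to $A\times\{k_0\}$. Thus $P$ is a weak $T$-space exactly when $\cH_{\id_P}(A)=\cH(A)$ for all $A$. Theorem \ref{T:main}(2) is the case $\varphi=\id_P$ of the following.

\begin{theorem}\label{T:comb}
If $\cH_\varphi(A)\neq\cH(A)$, then there is a locally compact Polish space $X$ with $\dim X\leq\dim A+\max(1,\dim K)$ such that homotopy on $\Map(X,P)$ is complete analytic.
\end{theorem}

\begin{proof}
Let $Q=\Map(A,P)$. Regard $\varphi$ as a map $K\to Q$ by identifying points of $P$ with constant maps. Then $\cH_\varphi(A)$ consists of the classes of the loops traced at $k_0$ by self-homotopies of $\varphi\colon K\to Q$. Fix a loop $a$ in $Q$ at $*$ whose class $\alpha$ is not in $\cH_\varphi(A)$.

\emph{The space.} Let $\N\cup\{\infty\}$ be the one-point compactification of $\N$, and consider the comb
\[C=\{(k,t)\in(\N\cup\{\infty\})\times[0,\infty):t\leq k\}.\]
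It is locally compact and one-dimensional. Its \emph{teeth} are the sets on which $k$ is constant, and the tips $(k,k)$ of the finite teeth form a closed discrete set. For each $s\in\Seq$ take a copy $C_s$ of $C$, and let $b_s$ be its point $(\infty,0)$. Form $B$ from the disjoint union of the $C_s$ by identifying the tip $(k,k)$ of $C_s$ with $b_{s\cat k}$. Form $Y$ from $B$ by attaching
\begin{itemize}
\item for each $s$, a copy $K_s$ of $K$, with $k_0$ identified with $b_s$;
\item an interval $J=[0,1]$, with $0$ identified with $b_\varnothing$;
\item one more copy $K'$ of $K$, with $k_0$ identified with $1\in J$.
\end{itemize}
All identifications take place in finite classes within a closed discrete subset of the disjoint union of the pieces. The quotient map is therefore perfect. So $Y$ is locally compact and Polish, and each compact subset of $Y$ meets only finitely many pieces. Let $X=Y\times A$. The dimension bound follows from the sum and product theorems of dimension theory. We identify $\Map(X,P)$ with $\Map(Y,Q)$.

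\emph{The maps.} For $L\subseteq\Seq$, let $f_L\colon Y\to Q$ be $\varphi$ on $K'$ and on each $K_s$ with $s\notin L$, and let it be $*$ elsewhere. Let $g_L$ agree with $f_L$ off $J$ and equal $a$ on $J$. The function $L\mapsto(f_L,g_L)$ is continuous. By Lemma \ref{L:large}, it suffices to show that $f_L\simeq g_L$ if and only if $L$ is large.

Suppose that $h$ is a homotopy from $f_L$ to $g_L$. For $b\in B$, the path $h(b,-)$ is a loop at $*$; let $x(b)\in\cH(A)$ be its class. By (F2), $x$ is locally constant, so it is constant on each tooth. Since $(k,0)\to(\infty,0)$ in $C_s$, we obtain
\[x(b_{s\cat k})=x(b_s)\quad\text{for all but finitely many }k.\]
Let $U=\{s:x(b_s)\notin\cH_\varphi(A)\}$. If $s\notin L$, then $h$ restricts on $K_s$ to a self-homotopy of $\varphi$, so $s\notin U$. Likewise the class $y$ of the loop traced at $1\in J$ lies in $\cH_\varphi(A)$. The restriction of $h$ to $J\times I$ shows that $x(b_\varnothing)\,\alpha=y$, so $\varnothing\in U$. Thus $U$ witnesses that $L$ is large.

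Conversely, let $U\subseteq L$ be a tree satisfying \eqref{E:U}. For every $s$, whether or not it lies in $U$, we have $s\cat k\in U\iff s\in U$ for all but finitely many $k$. Let $B_U$ be the union of the infinite teeth of the $C_s$ with $s\in U$ and the $k$th teeth of the $C_s$ with $s\cat k\in U$. Then $B_U$ is clopen in $B$, and $b_s\in B_U$ if and only if $s\in U$. Both $f_L$ and $g_L$ are constant on $B_U\cup\bigcup_{s\in U}K_s$. Define a homotopy which traverses the reverse of $a$ at every point of this set, and which is stationary on the rest of $B\cup\bigcup_sK_s\cup K'$. On the boundary of $J\times I$ this prescribes the reverse of $a$ on $\{0\}\times I$, the loop $a$ on $J\times\{1\}$, and constants on the other two sides. That boundary loop is nullhomotopic. So the homotopy extends over $J\times I$, and $f_L\simeq g_L$.
\end{proof}

\subsection{Whitehead products}
Let $m\geq1$, let $a_0$ be the basepoint of $S^{m-1}$, and let $q\colon S^{m-1}\times I\to S^m$ collapse $S^{m-1}\times\partial I\cup\{a_0\}\times I$. For $\alpha\in\pi_m(P)$ put $\alpha^\sharp=[\alpha\circ q]\in\cH(S^{m-1})$. We say that $\alpha$ \emph{commutes with} $\varphi\colon K\to P$ if the map $(\alpha,\varphi)\colon S^m\vee K\to P$ extends to $S^m\times K$. When $K$ is a sphere, this means that the Whitehead product of $\alpha$ and $\varphi$ is trivial.

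\begin{lemma}\label{L:commute}
If $\alpha^\sharp\in\cH_\varphi(S^{m-1})$, then $\alpha$ commutes with $\varphi$.
\end{lemma}

\begin{proof}
By (F1) there is a self-homotopy $h$ of $\varphi\circ\pr_K\colon S^{m-1}\times K\to P$ which equals $\alpha\circ q$ over $S^{m-1}\times\{k_0\}$. Its restriction $l$ to $\{a_0\}\times K$ is a self-homotopy of $\varphi$ that is stationary at $k_0$. Follow $h$ by the reverse of $l\circ\pr_K$.

Over $\{a_0\}\times K$ the result is $l$ followed by its reverse, which contracts to the stationary homotopy. Over $S^{m-1}\times\{k_0\}$ it is $\alpha\circ q$ followed by a stationary homotopy, which deforms to $\alpha\circ q$ by reparametrization. Both deformations fix the ends and are constant over $(a_0,k_0)$. By (F1) we obtain a self-homotopy of $\varphi\circ\pr_K$ which is stationary over $\{a_0\}\times K$ and equals $\alpha\circ q$ over $S^{m-1}\times\{k_0\}$. It factors through $q\times\id_K$, and this gives the extension.
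\end{proof}

\begin{corollary}\label{C:whitehead}
If some $\alpha\in\pi_m(P)$ and $\beta\in\pi_n(P)$ have a nontrivial Whitehead product, where $m,n\geq 1$, then homotopy on $\Map(X,P)$ is complete analytic for some locally compact Polish $X$ of dimension at most $m+n-1$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L:commute} and Theorem \ref{T:comb} with $A=S^{m-1}$, $K=S^n$, and $\varphi$ representing $\beta$.
\end{proof}

For example, if $G$ is a countable group, then homotopy of maps to $K(G,1)$ is Borel for all $X$ exactly when $G$ is abelian. For nonabelian $G$ it already fails for a one-dimensional $X$.

\section{Compact targets}\label{S:compact}

The obstruction to a weak $T$-space being a $T$-space is a phantom map out of $\Omega P$. In this section we show that a compact weak $T$-space is rationally a product of odd spheres, and that this forces the phantom map to vanish.

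\subsection{Rational $H$-spaces}
Let $P$ be a connected simple space with finitely generated homotopy groups. It is a \emph{rational $H$-space} if its rationalization is an $H$-space or, equivalently, if all of its $k$-invariants vanish rationally. In that case there is a map $P\to\prod_jK(\Z^{r_j},j)$ inducing isomorphisms of rational homotopy groups. Moreover $\rH^*(P;\Q)$ is then free graded-commutative, on integral classes whose members of degree $j$ evaluate to a basis of $\mathrm{Hom}(\pi_j(P),\Q)$. See \cite{MP} for these facts and for the finiteness properties of simple spaces used below.

The next lemma is a version of the standard computation of rational Gottlieb groups.

\begin{lemma}\label{L:rational}
Let $P$ be a connected simple polyhedron with finitely generated homotopy groups which is not a rational $H$-space. Then there are $m\geq1$, a pointed map $\varphi\colon K\to P$ from a compact connected polyhedron, and an epimorphism $\chi\colon\pi_m(P)\to\Z$ which vanishes on every $\alpha$ that commutes with $\varphi$.
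\end{lemma}

\begin{proof}
Write $P_j$ for the Postnikov sections of $P$. Let $n$ be least such that the $k$-invariant in $\rH^{n+1}(P_{n-1};\pi_n(P)\otimes\Q)$ is nonzero. Then $P_{n-1}$ is a rational $H$-space, so its rational cohomology is free on classes $x_1,\dots,x_e$ of degrees less than $n$, chosen as above. Some coordinate of the $k$-invariant is a nonzero polynomial $w$ in the $x_j$, of degree $n+1$, which pulls back to $0$ in $P$.

The map $P\to P_{n-1}$ is injective on rational cohomology in degrees at most $n$. As $P$ has finitely generated homology groups, it has a compact connected subpolyhedron $K\ni *$ whose inclusion $\varphi$ is also injective on rational cohomology in these degrees.

Let $m$ be the largest degree of a variable occurring in $w$. Writing $\partial_j$ for the left partial derivative with respect to $x_j$, define a homomorphism
\[D\colon\pi_m(P)\to\rH^{n+1-m}(P_{n-1};\Q),\qquad D(\alpha)=\sum_{\deg x_j=m}\langle x_j,\alpha\rangle\,\partial_jw.\]
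Some $\partial_jw$ in this sum is nonzero, and the functionals $\langle x_j,-\rangle$ are linearly independent. So the image of $D$ is a nonzero finitely generated free abelian group. Let $\chi$ be $D$ followed by an epimorphism from this image onto $\Z$.

Suppose that $\mu\colon S^m\times K\to P$ extends $(\alpha,\varphi)$, and let $u$ be the generator of $\rH^m(S^m)$. We use the same letters for classes on $P_{n-1}$ and their pullbacks to $P$. By the K\"unneth formula, $\mu^*x_j=\varphi^*x_j$ if $\deg x_j<m$, and $\mu^*x_j=\varphi^*x_j+\langle x_j,\alpha\rangle u$ if $\deg x_j=m$. Since $u^2=0$,
\[0=\mu^*w=\varphi^*w+u\cdot\varphi^*D(\alpha)=u\cdot\varphi^*D(\alpha).\]
As $D(\alpha)$ has degree at most $n$, it follows that $D(\alpha)=0$.
\end{proof}

\subsection{Vanishing of the phantom obstruction}
We use two published theorems.
\begin{itemize}
\item (Serre \cite[Chapter V]{Serre}.) If $P$ is a finite complex and $n$ is odd, then every class in $\rH^n(P;\Z)$ has a nonzero multiple which is the pullback of the generator of $\rH^n(S^n;\Z)$ under a map $P\to S^n$. Here a nonzero multiple means a multiple by a nonzero integer.
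\item (McGibbon and Roitberg \cite[Theorem 1]{MR}.) Let $W$ and $Y$ be connected nilpotent CW complexes of finite type. Suppose that some map from $\Sigma W$ to a wedge of spheres is an isomorphism on rational homology. Then every map $W\to Y$ which is nullhomotopic on each skeleton of $W$ is nullhomotopic.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{T:main}(3)]
Let $P$ be a compact connected weak $T$-space. By Lemma \ref{L:commute}, every $\alpha\in\pi_m(P)$ commutes with $\id_P$, and hence with every pointed map into $P$. In particular all Whitehead products are trivial, so $P$ is simple. Being a simple finite complex, it has finitely generated homotopy groups. By Lemma \ref{L:rational} it is a rational $H$-space.

Since $\rH^*(P;\Q)$ is finite-dimensional, its free generators have odd degrees $n_1,\dots,n_e$. Serre's theorem gives a map $P\to\prod_iS^{n_i}$ inducing isomorphisms of rational homotopy groups. Let $W$ be any component of $\Omega P$. It is homotopy equivalent to the identity component, so it is simple and has the homotopy type of a complex with finite skeleta. Looping the map above gives a rational homology equivalence
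\[W\to\prod_{n_i>1}\Omega S^{n_i}.\]
The suspension of the right-hand side is a wedge of spheres, by the James splitting and the splitting of the suspension of a product \cite[Sections 4.I and 4.J]{Hatcher}. So $W$ satisfies the hypothesis of McGibbon and Roitberg's theorem.

Let $E=\Map(P,P)$, based at $\id_P$. Let $\varepsilon\colon E\to P$ be evaluation at $*$, a fibration whose fiber $E_*$ is the space of pointed self-maps. Consider the fiber sequence
\[\Omega E\xrightarrow{\ \Omega\varepsilon\ }\Omega P\xrightarrow{\ \partial\ }E_*.\]
A map $a\colon A\to\Omega P$ lifts to $\Omega E$ up to homotopy if and only if $\partial a$ is homotopic to the constant map at $\id_P$. Maps $A\to\Omega E$ are the same as maps $A\times P\to\Lambda P$ over $P$. So the weak $T$-space property says that $\partial a$ is homotopic to this constant whenever $A$ is a compact polyhedron. Hence $\partial$ takes values in the identity component $Y$ of $E_*$, and is nullhomotopic on every skeleton of each $W$.

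The space $Y$ is a connected $H$-space under composition, and it has the homotopy type of a CW complex \cite{Milnor}. Its homotopy groups are finitely generated. Indeed, induction on the cells of $P$ gives $\pi_i(Y)$ a finite filtration whose quotients are subquotients of homotopy groups of $P$. By McGibbon and Roitberg's theorem, $\partial$ is nullhomotopic on each $W$. The components of $\Omega P$ are open, so $\partial$ is nullhomotopic.

There is therefore a map $\Omega P\to\Omega E$ whose composite with $\Omega\varepsilon$ is homotopic to the identity. Its adjoint is a map $\Omega P\times P\to\Lambda P$ over $P$ which is a homotopy equivalence on the fiber over $*$. By Dold's theorem, $P$ is a $T$-space.
\end{proof}

\section{Polyhedral domains}\label{S:poly}

We now prove Theorem \ref{T:poly}. When $X$ is a polyhedron, the groups in the towers $\mathbf G(f)$ are finitely generated, and torsion $k$-invariants have only a bounded effect on lengths. A rationally nontrivial $k$-invariant still allows the coding of Section \ref{S:nonBorel}, with congruences taking the place of combs.

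\subsection{Bounding lengths}

\begin{lemma}\label{L:isogeny}
Let $\psi\colon\mathbf G\to\mathbf E$ be a levelwise homomorphism of towers of countable groups, and let $N\geq1$. Suppose that for every $n$ the group $E_n$ is finitely generated abelian, the kernel of $\psi\colon G_n\to E_n$ is finite, and $NE_n\subseteq\psi(G_n)$. Then $\ell(\mathbf G)\leq\ell(\mathbf E)+\omega$.
\end{lemma}

\begin{proof}
Let $\lambda=\ell(\mathbf E)$ and $\mathbf J=\psi(\mathbf G)$. By induction, $\psi(G_n^\beta)=J_n^\beta$ for all $\beta$; at limit stages we use that a decreasing family of nonempty finite fibers has nonempty intersection. The tower $N\mathbf E^\infty$ lies in $\mathbf J$ and has surjective bonding maps. Hence
\[NE_n^\infty\subseteq J_n^\infty\subseteq J_n^\lambda\subseteq E_n^\lambda=E_n^\infty.\]
As $E_n^\infty$ is finitely generated, $J_n^\infty$ has finite index in $J_n^\lambda$. The kernels being finite, $G_n^\infty$ has finite index in $G_n^\lambda$.

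So for each $n$ there is a finite $k$ with $G_{n+1}^{\lambda+k}=G_{n+1}^{\lambda+\omega}$. Applying the bonding map gives $G_n^{\lambda+\omega+1}=G_n^{\lambda+k+1}\supseteq G_n^{\lambda+\omega}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:poly}(1)]
Let $X$ be a polyhedron of dimension $d$, cofiltered by finite subcomplexes $X_n$. The map from $P$ to its $d$th Postnikov section induces a bijection on $[X,-]$, and hence a continuous reduction of homotopy relations. By (F3) we may therefore assume that $P$ has only finitely many nonzero homotopy groups.

Choose a map $\psi\colon P\to Q$ inducing isomorphisms of rational homotopy groups, where $Q$ is a polyhedron homotopy equivalent to a finite product of spaces $K(\Z,j)$ with $j\geq2$. The homotopy fiber of $\psi$ is connected and has finitely many nonzero homotopy groups, all of them finite. Since $P$ and $Q$ are simply connected, $\psi$ is, up to homotopy equivalence, a finite composite of principal fibrations $P'\to P''$, each induced by a map $P''\to K(C,j+1)$ with $C$ finite abelian \cite[Theorem 4.71]{Hatcher}. Each such fibration gives, at any basepoint of $\Map(X_n,P')$, an exact sequence of groups
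\[\rH^{j-1}(X_n;C)\to\pi_1\Map(X_n,P')\to\pi_1\Map(X_n,P'')\to\rH^{j}(X_n;C).\]
The middle homomorphism thus has finite kernel, and its image contains all $|C|$th powers.

Let $N$ be the product of the orders of the groups $C$. For every $f\colon X\to P$, the homomorphism $\mathbf G(f)\to\mathbf G(\psi f)$ then has finite kernels, and its images contain all $N$th powers. The terms of $\mathbf G(\psi f)$ are finite sums of integral cohomology groups of the $X_n$, so they are finitely generated abelian. As $Q$ is an $H$-group, $\lambda=\ell(\mathbf G(\psi f))$ is independent of $f$ by Proposition \ref{P:T}. Lemma \ref{L:isogeny} gives $\ell(\mathbf G(f))\leq\lambda+\omega$ for all $f$, and Proposition \ref{P:criterion} applies.
\end{proof}

\subsection{Coding by congruences}
Theorem \ref{T:poly}(2) follows from Lemma \ref{L:rational} and the next theorem. Its arithmetic is in the spirit of Solecki's theorem that $\Z^\N$ has non-Borel orbit equivalence relations \cite{Solecki}.

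\begin{theorem}\label{T:primes}
Let $P$ be a simply connected polyhedron, let $m\geq2$, and let $\varphi\colon K\to P$ be a pointed map from a compact polyhedron. Suppose that an epimorphism $\chi\colon\pi_m(P)\to\Z$ vanishes on every class that commutes with $\varphi$. Then there is a polyhedron $X$ of dimension at most $m-1+\max(1,\dim K)$ such that homotopy on $\Map(X,P)$ is complete analytic.
\end{theorem}

\begin{proof}
Since $\Omega P$ is connected and simple, $\alpha\mapsto\alpha^\sharp$ identifies $\pi_m(P)$ with $[S^{m-1},\Omega P]=\cH(S^{m-1})$. By Lemma \ref{L:commute}, $\chi$ vanishes on $\cH_\varphi(S^{m-1})$. Fix $\alpha$ with $\chi(\alpha)=1$, and fix pairwise distinct primes $p_s$ for $s\in\Seq$. For $s\neq\varnothing$ let $s^-$ be the immediate predecessor of $s$.

\emph{The space.} Let $V$ be the wedge of copies $S_s$ and $S'_s$ of $S^{m-1}$, for $s\in\Seq$. Form a countable CW complex $W$ from $V$ as follows. For each $s$, attach $S_s\times K$ along $S_s\times\{k_0\}=S_s$. Also attach an $m$-cell $e_s$ along the class $u_s\in\pi_{m-1}(V)$ given by
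\[u_\varnothing=[S_\varnothing]+p_\varnothing[S'_\varnothing],\qquad u_s=[S_s]+p_s[S'_s]-[S_{s^-}]\quad(s\neq\varnothing).\]
If $m=2$, read these as products in the order written.

\emph{The maps.} For $L\subseteq\Seq$, let $f_L\colon W\to P$ be $\varphi\circ\pr_K$ on each $S_s\times K$ with $s\notin L$, and let it be $*$ elsewhere. Let $g_L$ agree with $f_L$ off $e_\varnothing$, and let it represent $\alpha$ on $e_\varnothing$.

A self-homotopy of the constant map on $V$ is a map $\gamma\colon V\to\Omega P$, and it induces a homomorphism $\gamma_*\colon\pi_{m-1}(V)\to\pi_m(P)$. For $s\neq\varnothing$, it extends over $e_s\times I$ as a homotopy from $f_L$ to $g_L$ if and only if $\gamma_*u_s=0$. It extends over $e_\varnothing\times I$ if and only if $\gamma_*u_\varnothing=\alpha$, where we fix the orientation used in defining $g_L$ so that the sign is as stated. Writing $x_s=\gamma_*[S_s]$ and $y_s=\gamma_*[S'_s]$, these conditions become
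\begin{equation}\label{E:system}
x_\varnothing+p_\varnothing y_\varnothing=\alpha,\qquad x_s+p_sy_s=x_{s^-}\quad(s\neq\varnothing).
\end{equation}
We claim that $f_L\simeq g_L$ if and only if $L$ is large.

Suppose that $f_L\simeq g_L$. Restricting a homotopy to $V$ gives a solution of \eqref{E:system}. The integers $n_s=\chi(x_s)$ then satisfy
\begin{equation}\label{E:congruence}
n_\varnothing\equiv1\pmod{p_\varnothing},\qquad n_s\equiv n_{s^-}\pmod{p_s}\quad(s\neq\varnothing).
\end{equation}
Let $U=\{s:n_s\neq0\}$, so that $\varnothing\in U$. If $s\notin L$, then the homotopy on $S_s\times K$ shows that $x_s\in\cH_\varphi(S^{m-1})$, so $n_s=0$. Thus $U\subseteq L$. If $s\in U$, then only finitely many of the primes $p_{s\cat k}$ divide $n_s$, and $s\cat k\in U$ for all other $k$. So $L$ is large.

Conversely, let $U\subseteq L$ be a tree satisfying \eqref{E:U}. Put $n_s=0$ for $s\notin U$. For $s\in U$, choose $n_s$ by recursion on the length of $s$ so that it satisfies its congruence in \eqref{E:congruence} and is divisible by each of the finitely many primes $p_{s\cat k}$ with $s\cat k\notin U$. This is possible by the Chinese remainder theorem. Then \eqref{E:congruence} holds for $s\notin U$ as well, since for such $s$ either $s^-\in U$ and $p_s$ divides $n_{s^-}$, or $n_{s^-}=0$. Hence $x_s=n_s\alpha$, together with suitable integer multiples $y_s$ of $\alpha$, solves \eqref{E:system}.

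Realize this solution by a pointed map $\gamma\colon V\to\Omega P$ which is constant on $S_s$ for $s\notin U$. Extend it over $S_s\times K$ by the stationary homotopy if $s\notin U$. If $s\in U$, extend it by composing with the projection to $S_s$; this is permitted because $f_L$ and $g_L$ are constant there. By \eqref{E:system} the homotopy extends over the cells $e_s$. This proves the claim.

By (F3) there is a homotopy equivalence $\eta\colon X\to W$ from a polyhedron of the required dimension. The image under $\eta$ of a compact set lies in a finite subcomplex, so $L\mapsto(f_L\eta,g_L\eta)$ is continuous. By the claim and Lemma \ref{L:large}, homotopy on $\Map(X,P)$ is complete analytic.
\end{proof}

\section{The homotopy classification of maps to spheres}\label{S:spheres}

It remains to combine the preceding results with two classical facts, Adams's solution of the Hopf invariant one problem and Freudenthal's suspension theorem.

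\begin{proof}[Proof of Theorem \ref{T:spheres}]
We first treat the Borel cases. The spheres $S^1$, $S^3$, and $S^7$ are connected $H$-spaces, so Theorem \ref{T:main}(1) applies to them. For odd $n\geq3$, the sphere $S^n$ is a simply connected rational $H$-space, so Theorem \ref{T:poly}(1) applies when $X$ is a finite-dimensional polyhedron.

Suppose that $\dim X\leq2n-2$, and let $Q$ be a polyhedral $H$-group homotopy equivalent to $\Omega S^{n+1}$. By Freudenthal's theorem the natural map $S^n\to Q$ is $(2n-1)$-connected. It therefore induces a bijection $[N,S^n]\to[N,Q]$ for every simplicial complex $N$ of dimension at most $2n-2$. For any polyhedron $P$, the set $[X,P]$ is naturally the colimit of the sets $[N,P]$ over the nerves $N$ of locally finite open covers of $X$ \cite[Appendix 1]{MS}. The covers with $\dim N\leq2n-2$ are cofinal, so $[X,S^n]\to[X,Q]$ is a bijection. Thus homotopy on $\Map(X,S^n)$ reduces continuously to homotopy on $\Map(X,Q)$, which is Borel.

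Now let $n\notin\{1,3,7\}$. By Adams's theorem \cite{Adams}, $S^n$ is not an $H$-space; that is, the Whitehead square of its identity map is nontrivial. Corollary \ref{C:whitehead} gives a locally compact Polish $X$ of dimension at most $2n-1$ for which homotopy on $\Map(X,S^n)$ is complete analytic.

Finally let $n$ be even. Suppose that a class of degree $k$ in $\pi_n(S^n)$ commutes with the identity, by way of $\mu\colon S^n\times S^n\to S^n$. If $x$ generates $\rH^n(S^n;\Z)$, then
\[0=\mu^*(x^2)=(k\,x\times1+1\times x)^2=2k\,x\times x,\]
so $k=0$. Theorem \ref{T:primes} therefore applies with $m=n$, $K=S^n$, $\varphi=\id$, and $\chi$ the degree. It gives a polyhedron $X$ of dimension at most $2n-1$ for which homotopy on $\Map(X,S^n)$ is complete analytic.
\end{proof}

\section{Conclusion}

Three questions are left open by the arguments above. The first concerns noncompact targets. Compactness entered Theorem \ref{T:main} only in Section \ref{S:compact}, where it was used to remove a phantom obstruction.

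\begin{question}
Let $P$ be a connected polyhedron such that homotopy on $\Map(X,P)$ is Borel for every locally compact Polish $X$. Must $P$ be a $T$-space?
\end{question}

The integer $N$ in the proof of Theorem \ref{T:poly}(1) depends on the dimension of $X$, so that proof says nothing about infinite-dimensional domains.

\begin{question}
Is homotopy on $\Map(X,S^5)$ Borel for every polyhedron $X$?
\end{question}

Lastly, Theorem \ref{T:orbit} bounds all homotopy relations with polyhedral target from above in the Borel reducibility order. Our lower bounds concern only their complexity as sets of pairs.

\begin{question}
Are there a locally compact Polish space $X$ and a compact polyhedron $P$ such that every orbit equivalence relation of a pro-countable Polish group is Borel reducible to homotopy on $\Map(X,P)$?
\end{question}

\end{document}
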